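\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{notation}{Notation}
\newtheorem{definition}[notation]{Definition}
\newtheorem{lemma}[notation]{Lemma}
\newtheorem{example}[notation]{Example}
\newtheorem{remark}[notation]{Remark}
\DeclareMathOperator{\coeff}{coeff}

\begin{document}

\title{Maximum gap in cyclotomic polynomials from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum gap $g$ of a polynomial is the largest distance between two
neighboring exponents. In 2019, Al-Kateeb, Ambrosino, Hong and Lee proved that
$g(\Phi_{mp})=\varphi(m)$ for odd square-free $m$ and prime $p>m$. In 2026,
Zheng gave a much shorter proof, with one argument for the upper bound and
another for the lower bound. We simplify the proof further. We multiply
$\Phi_{mp}$ by the Lagrange basis at the primitive $m$-th roots of unity, and
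read both bounds off a single identity.
\end{abstract}

\section{Introduction}

Let $\Phi_n=\prod(x-\zeta)$, where $\zeta$ runs over the $\varphi(n)$ primitive
$n$-th roots of unity. There is a large literature on the coefficients of these
cyclotomic polynomials: how large they are, how they change, and where they
vanish. See \cite{Sanna} for a survey. We consider the last question, as measured
by the maximum gap $g(\Phi_n)$ (Definition~\ref{def:gap}).

In 2012, Hong, Lee, Lee and Park \cite{HLLP}, prompted by pairing-based
cryptography, found that $g(\Phi_{p_1p_2})=p_1-1$ for odd primes $p_1<p_2$.
Other proofs are due to Moree \cite{Moree}, Zhang \cite{Zhang} and Kaplan
\cite[\S2.1]{CCLMS}. In 2017, Ambrosino, Hong and Lee \cite{AHL} conjectured an
extension to any number of prime factors. In 2019, Al-Kateeb, Ambrosino, Hong and
Lee \cite{AAHL} proved the following theorem for odd square-free $m$. Our
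contribution is a simpler proof, in which the restriction on $m$ plays no role.

\begin{theorem}[Main]\label{main}
For every positive integer $m$ and every prime $p>m$,
\[
g(\Phi_{mp})=\varphi(m).
\]
\end{theorem}

We know of two earlier proofs. The original one \cite{AAHL} cuts $\Phi_{mp}$ into
blocks, shows that the representative blocks are non-zero multiples of the inverse
cyclotomic polynomial $\Psi_m=(x^m-1)/\Phi_m$, and bounds five kinds of gaps.

The closest work, and the simplest earlier proof known to us, is that of Zheng
\cite[Proposition~2.1 and \S3]{Zheng}. It has two independent halves. For the
upper bound, it truncates the classical relation $\Phi_m\Phi_{mp}=\Phi_m(x^p)$ at
the end of a supposed long gap and compares degrees. A proper partial sum of
$\Phi_m$ then vanishes at a primitive $m$-th root of unity, against the
irreducibility of $\Phi_m$. For the lower bound, it expands $1/\Phi_m$ as a power
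series made of shifted copies of $-\Psi_m$. Zheng goes on to locate all maximum
gaps and to treat $p<m$ and general $m$. We do not reprove those finer results.

The \emph{key} idea here is to multiply $\Phi_{mp}$ by $\Phi_m$ \emph{with one
root removed}. Such multipliers form a basis of the polynomials of degree less
than $\varphi(m)$. Moreover, \emph{each product is a geometric sum times a member
of the same basis, evaluated at $x^p$} (Theorem~\ref{key}). The basis factor gives
the upper bound, since a basis cannot miss a monomial. The geometric factor gives
the lower bound, since its coefficients have period $m$.

Thus one identity replaces both halves of the earlier proof. We need no
truncation, no power series, no inverse cyclotomic polynomial and no
irreducibility, and the coefficients of $\Phi_m$ never enter. The idea of
multiplying by an auxiliary polynomial and inspecting the product at a supposed
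gap occurs in Kaplan's proof of the binary case \cite[\S2.1]{CCLMS}, and then in
\cite{AAHL,Zheng}. In all three the multiplier is $\Phi_m$ itself.

Section~\ref{sec:mult} introduces the multipliers and proves the identity.
Section~\ref{sec:gaps} reads off the two bounds.

\section{Multipliers}\label{sec:mult}

In this section we define the multipliers and compute their products with
$\Phi_{mp}$. Throughout, $m$ is a positive integer, $p>m$ is a prime, and
$\coeff_n(f)$ is the coefficient of $x^n$ in $f\in\mathbb{C}[x]$.

\begin{notation}[Multipliers]\label{not:mult}
Let $d=\varphi(m)$ and let $Z$ be the set of the $d$ primitive $m$-th roots of
unity. For $\zeta\in Z$, let
\[
Q_\zeta=\frac{\Phi_m}{x-\zeta}.
\]
\end{notation}

\noindent Since $p\nmid m$, the map $\zeta\mapsto\zeta^p$ permutes $Z$, and
\begin{equation}\label{classical}
\Phi_{m}\,\Phi_{mp}=\Phi_m(x^p).
\end{equation}
Indeed, both sides are monic, and their roots are the roots of unity of order $m$
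or $mp$, each taken once.

\begin{lemma}[Lagrange basis]\label{basis}
The $Q_\zeta$, for $\zeta\in Z$, form a basis of the polynomials of degree less
than~$d$.
\end{lemma}

\begin{proof}
They are $d$ polynomials of degree $d-1$. They are linearly independent, since
$Q_\zeta$ is the only one of them that does not vanish at $\zeta$.
\end{proof}

\begin{theorem}[Key identity]\label{key}
For $\zeta\in Z$, $i\ge0$ and $0\le r<p$, we have
\[
\coeff_{ip+r}\left(\Phi_{mp}\,Q_\zeta\right)
=\zeta^{\,p-1-r}\,\coeff_i\left(Q_{\zeta^p}\right).
\]
\end{theorem}

\begin{proof}
Dividing \eqref{classical} by $x-\zeta$ gives
\[
\Phi_{mp}\,Q_\zeta
\;=\;\frac{x^p-\zeta^p}{x-\zeta}\cdot\frac{\Phi_m(x^p)}{x^p-\zeta^p}
\;=\;\left(\zeta^{p-1}+\zeta^{p-2}x+\cdots+x^{p-1}\right)\,Q_{\zeta^p}(x^p).
\]
On the right, $x^{ip+r}$ arises only as $x^r\cdot(x^p)^i$.
\end{proof}

\begin{example}
Take $m=3$ and $p=5$. Then $Q_\zeta=x-\zeta^2$ and $Q_{\zeta^5}=x-\zeta$, so
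\[
\Phi_{15}\,Q_\zeta=(\zeta+x+\zeta^2x^2+\zeta x^3+x^4)(x^5-\zeta).
\]
The coefficients are listed below.
\[
\begin{array}{c|ccccc|ccccc}
n & 0&1&2&3&4&5&6&7&8&9\\ \hline
\coeff_n(\Phi_{15}) & 1&-1&0&1&-1&1&0&-1&1&0\\
\coeff_n(\Phi_{15}\,Q_\zeta)
 & -\zeta^2&-\zeta&-1&-\zeta^2&-\zeta&\zeta&1&\zeta^2&\zeta&1
\end{array}
\]
The last row contains no zero, and its entries at $n=0$ and $n=m$ agree. These
two features are behind the upper and the lower bound, respectively.
\end{example}

\section{Gaps}\label{sec:gaps}

We now deduce Theorem~\ref{main} from the key identity. The maximum gap is
defined as in \cite{HLLP}.

\begin{definition}[Maximum gap]\label{def:gap}
If the non-zero terms of $f$ have exponents $e_1<\cdots<e_t$, with $t\ge2$, then
\[
g(f)=\max_{1\le k<t}\,(e_{k+1}-e_k).
\]
\end{definition}

\noindent Write $c_n=\coeff_n(\Phi_{mp})$, with $c_n=0$ for $n<0$. From
\eqref{classical} we have $c_0=1$ and $\deg\Phi_{mp}<dp$.

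\begin{lemma}[Upper bound]\label{upper}
$g(\Phi_{mp})\le d$.
\end{lemma}

\begin{proof}
It suffices to show that $c_n,c_{n-1},\ldots,c_{n-d+1}$ are not all zero when
$0\le n<dp$. Write $n=ip+r$ with $0\le i<d$ and $0\le r<p$. As $\zeta$ runs over
$Z$, the $Q_{\zeta^p}$ run over the basis of Lemma~\ref{basis}, so $x^i$ occurs
in one of them. For that $\zeta$, Theorem~\ref{key} gives
\[
0\;\ne\;\coeff_n\left(\Phi_{mp}\,Q_\zeta\right)
\;=\;\sum_{j=0}^{d-1}c_{n-j}\,\coeff_j(Q_\zeta).\qedhere
\]
\end{proof}

\begin{lemma}[Lower bound]\label{lower}
$g(\Phi_{mp})\ge d$.
\end{lemma}

\begin{proof}
Since $m<p$, Theorem~\ref{key} applies to $(i,r)=(0,m)$ and to $(i,r)=(0,0)$.
We get
\begin{align*}
\coeff_m\left(\Phi_{mp}\,Q_\zeta\right)&=\coeff_0\left(\Phi_{mp}\,Q_\zeta\right)
 &&\text{for }\zeta\in Z, &&\text{since }\zeta^m=1,\\
\coeff_m\left(\Phi_{mp}\,x^j\right)&=\coeff_0\left(\Phi_{mp}\,x^j\right)
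 &&\text{for }0\le j<d, &&\text{by linearity and Lemma~\ref{basis}.}
\end{align*}
The last line says that $c_{m-j}=c_{-j}$. Hence $c_m=c_0=1$, and $c_{m-j}=0$ for
$0<j<d$. So a gap of length at least $d$ ends at the exponent $m$.
\end{proof}

\begin{proof}[Proof of Main Result (Theorem~\ref{main})]
Lemmas~\ref{upper} and~\ref{lower} give $g(\Phi_{mp})=d=\varphi(m)$.
\end{proof}

\begin{remark}[Relation to the earlier proofs]
If $\Phi_m=\sum_s a_sx^s$ and $\eta\in Z$, then
\[
\coeff_i(Q_\eta)=-\eta^{-i-1}\sum_{s\le i}a_s\eta^s.
\]
Up to roots of unity, these are the partial sums shown to be non-zero in
\cite{AAHL,Zheng}. Both papers use irreducibility for this, although counting
roots would also serve. In the proof above the sums are never computed. The
non-vanishing that we need comes from Lemma~\ref{basis}, the same fact that yields
the lower bound.
\end{remark}

\begin{remark}[What the proof uses]
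Let $Z$ be any non-empty set of $m$-th roots of unity, and let $p>m$ be any
integer such that $\zeta\mapsto\zeta^p$ permutes $Z$. Put
$f=\prod_{\zeta\in Z}(x-\zeta)$ and $d=\deg f$. Then $F=f(x^p)/f(x)$ is a
polynomial. With $f$ and $F$ in place of $\Phi_m$ and $\Phi_{mp}$, relation
\eqref{classical} holds by definition, and the rest of the proof gives $g(F)=d$
without change.
\end{remark}

\end{document}
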